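# The Price of Separation in Strong Coordination over Noisy Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nodes want their actions to be distributed as i.i.d. copies of a target pmf $Q$. They have $\lambda$ uses per action of a discrete memoryless channel $W$ of capacity $C$, and common randomness at a limited rate. We ask when it is optimal to first turn $W$ into a noiseless link, for channels whose transition probabilities are positive. For every such channel with $C>0$ and every dependent target of full support, we show that this separation is strictly suboptimal everywhere above Shannon's limit $\lambda C=I(X;Y)$. We then prove that near the limit it is nevertheless optimal to all orders. Suppose that $W$ and $Q$ share no nontrivial cross-ratio, as is the case for almost every pair. At $\lambda C=I(X;Y)+\epsilon$, the rate of common randomness saved by the best joint code lies between $\exp(-\epsilon^{-K})$ and $\exp(-\epsilon^{-c})$ for small $\epsilon$, and it is zero at $\epsilon=0$. Finally, we determine the entire capacity region for all targets whose support contains no $2\times2$ rectangle, such as erasure targets. For these, separation is optimal.

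## I. Introduction

In strong coordination, the actions of the nodes of a network must be close in total variation to i.i.d. samples of a prescribed law [2]. For two nodes joined by a noiseless link, Cuff [3] found the tradeoff between communication and common randomness. Its ends are the mutual information and Wyner's common information [4].

Much less is known when the link is noisy. One can apply a channel code and then use Cuff's scheme, but this discards noise that might have been shaped into the randomness of the target. Hybrid codes that exploit the noise were proposed for empirical coordination in [6], and for strong coordination in [1], [5], [7]. Haddadpour *et al.* [5] gave an outer bound as well, which is tight when common randomness is unlimited. Obead, Kliewer and Vellambi [1] asked whether separating coordination from channel coding is optimal. They solved the cases of a deterministic channel and of a deterministic target, and gave a binary example in which their joint scheme needs a lower communication rate than their separate one. These works leave open which pairs benefit from joint coding, and by how much.

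In this work we address both questions for channels with positive transition probabilities. Let $R(\lambda)$ be the least rate of common randomness with $\lambda$ channel uses per action, and let $R_{\rm sep}(\lambda)$ be the rate that separation needs.

- For a target of full support, separation is strictly suboptimal at every point above Shannon's limit, including the point with no common randomness (Theorem 1).
- If moreover the target and the channel have no nontrivial cross-ratio in common, then for small $\epsilon=\lambda C-I(X;Y)>0$,
$$\exp(-\epsilon^{-K})\le R_{\rm sep}(\lambda)-R(\lambda)\le\exp(-\epsilon^{-c}),$$
and $R=R_{\rm sep}$ at $\epsilon=0$ (Theorem 2). This locates the boundary of the capacity region up to an error smaller than every power of $\epsilon$.
- If the support of the target contains no $2\times2$ rectangle, then $R=R_{\rm sep}$ everywhere (Theorem 3).

The scheme behind Theorem 1 is a hybrid code in the spirit of [1], [5]. Its analog part signals a rare event of the source with one uncoded symbol, at a cost governed by a divergence as in Verdú's capacity per unit cost [10].

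The main work is the converse in Theorem 2. We show that a code close to Shannon's limit is close to a digital code, with an error linear in its loss and independent of the blocklength. The proof uses the noise sensitivity of functions with small influences, an idea due to Bourgain [12], in the form proved by Mossel, O'Donnell and Oleszkiewicz [11]. The cross-ratio condition rules out local versions of the matching of Gastpar, Rimoldi and Vetterli [8]. Earlier converses for mismatched binary source and channel pairs use auxiliary random variables instead [9]. Theorem 3 rests on reverse hypercontractivity [14].

Sections II and III fix the notation and the model, and Section IV studies separation. Sections V, VI and VII prove the three theorems. Section VIII works out binary examples.

## II. Notation

Alphabets are finite and logarithms are natural. We write $[n]=\{1,\dots,n\}$, $X_S=(X_j)_{j\in S}$, $d(\cdot,\cdot)$ for Hamming distance and $\|\cdot\|$ for the Euclidean norm. Pinsker's inequality is used in the form $\|p-p'\|^2\le2D(p\|p')$. A function $\Lambda(x,y)$ is extended bilinearly to vectors, so that $\Lambda(p,\nu)=\sum_{x,y}p(x)\nu(y)\Lambda(x,y)$.

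The *cross-ratios* of a positive matrix $G$ are the numbers $G(x,y)G(x',y')/(G(x,y')G(x',y))$. The number $1$ is always among them.

The letters $c$ and $K$ denote positive constants that depend only on $(W,Q)$ and may change from line to line. A subscript shows any further dependence.

## III. Problem Definition

The target $Q$ is a pmf on $\mathcal X\times\mathcal Y$ with positive marginals and $I_Q=I(X;Y)>0$. We write $q_y=Q(\cdot|y)$. The channel $W$ from $\mathcal A$ to $\mathcal B$ has rows $W_a$. **Throughout, all entries of $W$ are positive and its capacity $C$ is positive.**

Node $\mathsf X$ observes $X^n\sim Q_X^n$, and both nodes observe a uniform index $J\in\mathcal J$ independent of $X^n$. Node $\mathsf X$ draws the channel input $A^m$ from $(X^n,J)$. Node $\mathsf Y$ draws $Y^n$ from $J$ and the channel output $B^m$. A pair $(\lambda,R_o)$ is *achievable* if there are codes with $n\to\infty$ such that
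$$\limsup \frac mn\le\lambda,\qquad\limsup\frac1n\log|\mathcal J|\le R_o,\qquad\|P_{X^nY^n}-Q^n\|_{TV}\to0 .$$
Let $R(\lambda)$ be the least achievable $R_o$. Local randomness is unrestricted, so our converses hold for all values of the local randomness rates considered in [1]. No pair with $\lambda<\lambda^*=I_Q/C$ is achievable. We call $\lambda^*$ *Shannon's limit*.

For $r\ge I_Q$ let
$$\Phi(r)=\min\{I(U;XY):\ (X,Y)\sim Q,\ X-U-Y,\ I(U;X)\le r\}.$$
By [3], the minimum is attained with $|\mathcal U|\le|\mathcal X||\mathcal Y|+1$, and a noiseless link of rate $r$ needs common randomness at rate exactly $(\Phi(r)-r)^+$. Separation therefore needs
$$R_{\rm sep}(\lambda)=\big(\Phi(\lambda C)-\lambda C\big)^+ .$$

We assume that the rows $W_a$ are distinct and that the posteriors $q_y$ are distinct. This loses nothing: equal rows are interchangeable, and Node $\mathsf Y$ can split merged values of $Y$ locally. **In Sections IV–VI, $Q$ has full support.**

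## IV. Separate Coordination and Channel Coding

The function $\Phi$ is convex and nonincreasing. We need its slope near Shannon's limit and a dual description.

**Lemma 1 (Slope).** *$\Phi$ is continuous at $I_Q$, and $\Phi(I_Q)=H(Y)$. For small $\epsilon>0$, every subgradient $-w$ of $\Phi$ at $I_Q+\epsilon$ satisfies*
$$c\log(1/\epsilon)\le w\le K\log(1/\epsilon).$$

*Proof.* Put $\sigma(\epsilon)=H(Y)-\Phi(I_Q+\epsilon)$. This function is concave, and the choice $U=Y$ shows that it is nonnegative.

If $I(U;X)\le I_Q+\epsilon$, then $I(U;X|Y)\le\epsilon$, so $\mathbb E\|P_{X|U}-q_Y\|^2\le2\epsilon$. Hence $Y$ can be guessed from $U$ with error probability at most $K\epsilon$. Since $I(U;XY)\ge H(Y)-H(Y|U)$, Fano's inequality gives $\sigma(0)=0$ and $\sigma(\epsilon)\le K\epsilon\log(1/\epsilon)$.

For a small $t>0$, take $U\sim Q_Y$ and $P_{X|U=u}=(q_u-tQ_X)/(1-t)$. Let $Y=U$ with probability $1-t$, and otherwise let $Y$ be a fresh sample of $Q_Y$. Then $(X,Y)\sim Q$, $I(U;X|Y)\le Kt$ and $H(Y|U)\ge ct\log(1/t)$. This gives $\sigma(\epsilon)\ge c\epsilon\log(1/\epsilon)$.

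By concavity, $(\sigma(N\epsilon)-\sigma(\epsilon))/(N\epsilon)\le w\le\sigma(\epsilon)/\epsilon$. Take $N$ to be a large constant. ∎

**Lemma 2 (Dual function).** *Let $r>I_Q$, let $-w$ be a subgradient of $\Phi$ at $r$, and let $U$ attain $\Phi(r)$. Write $p_u=P_{X|U=u}$ and $\nu_u=P_{Y|U=u}$. There is a function $\Lambda$ with the following properties.*

1. *For all pmfs $p$ and $\nu$,*
$$L(p,\nu):=(1+w)H(p)+H(\nu)+\Lambda(p,\nu)\le0,$$
*with equality at every $(p_u,\nu_u)$.*
2. *$H(X,Y)+wH(X)+\mathbb E_Q\Lambda=\Phi(r)+wr$.*
3. *$\Lambda(x,y)=(1+w)(\log\hat q_y(x)-z_y)$ for pmfs $\hat q_y$ and numbers $z_y\ge0$ such that*
$$\mathbb E[D(q_Y\|\hat q_Y)+z_Y]\le H(Y)/(1+w).$$

*In particular, $|\Lambda|\le K(1+w)$, and $\hat q_y\to q_y$ as $w\to\infty$.*

*Proof.* Let $g(P)$ be the maximum of $(1+w)H(X|U')+H(Y|U')$ over chains $X-U'-Y$ with $(X,Y)\sim P$. The subgradient inequality shows that $U$ attains $g(Q)$, and that $H(X,Y)+wH(X)-g(Q)=\Phi(r)+wr$.

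The function $g$ is concave and $Q$ is interior to the simplex. So there is a $\Lambda$ with $g(P)+\mathbb E_P\Lambda\le0$ for all $P$, and equality at $P=Q$. This gives 2) and $L\le0$. The values $L(p_u,\nu_u)$ average to zero, which gives 1).

Every $\Lambda$ has the form in 3) for some real $z_y$, and $L(\hat q_y,\delta_y)=-(1+w)z_y$ shows that $z_y\ge0$. The last bound follows from $-\mathbb E_Q\Lambda=g(Q)\le(1+w)H(X|Y)+H(Y)$. ∎

## V. Joint Coordination Channel Coding

### A. A hybrid code

Fix a capacity-achieving input pmf $P^*$. The following code is a form of the hybrid schemes of [1], [5] in which the digital message marks the positions that are sent uncoded.

**Lemma 3.** *Let $(X^k,Y^k)\sim Q^k$ be jointly distributed with a finite random variable $U'$ that has a distinguished value $*$ of probability $\theta$. Assume the following.*

- *Given $U'=u\ne*$, the blocks $X^k$ and $Y^k$ are independent.*
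- *Given $U'=*$, they form a chain $X^k-A-B-Y^k$ through one use of $W$, with $A\sim\pi$.*
- *$\theta\pi(a)<k\lambda P^*(a)$ whenever $\pi(a)>0$.*

*Then $(\lambda,R_o)$ is achievable if*
$$k\lambda C>I(U';X^k)+\theta I(\pi,W),\qquad k(\lambda C+R_o)>I(U';X^kY^k)+\theta I(\pi,W).\tag{1}$$

*Proof.* Take $\theta'$ slightly above $\theta/(k\lambda)$. Let $V=*$ with probability $\theta'$, and $V=a$ with probability $P^*(a)-\theta'\pi(a)$. The channel input is $V$ if $V\ne*$, and is drawn from $\pi$ otherwise. The input then has law $P^*$, so $I(V;B)=C-\theta'I(\pi,W)$. By (1), there is a rate $R_c<k\lambda I(V;B)$ with $R_c>I(U';X^k)$ and $R_c+kR_o>I(U';X^kY^k)$.

Code over $N$ blocks, with $m=\lceil k\lambda N\rceil$. Draw i.i.d. codewords $U'^N(M,J)$ and $V^m(M)$, where $M$ has rate $R_c$ per block.

First consider an ideal experiment in which $(M,J)$ is uniform and the source blocks are drawn from $U'^N(M,J)$ through $P_{X^k|U'}$. The input $A$ produced by the $\ell$-th starred block is sent in the $\ell$-th starred position of $V^m(M)$. Remaining starred positions carry fresh samples of $\pi$. With probability tending to one there are enough starred positions.

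Given $(M,J)$, the starred inputs are i.i.d. with law $\pi$. So $M$ is sent over the memoryless channel from $V$ to $B$, and it is decoded with vanishing error probability. Node $\mathsf Y$ then generates each block of $Y$ from its letter of $U'$, or from the corresponding output $B$ if the block is starred. Up to a vanishing error, the blocks $(X^k,Y^k)$ are thus drawn from $U'^N(M,J)$ through $P_{X^kY^k|U'}$.

By the soft covering lemma [3], for some codebooks the actions approach $Q^{kN}$ and $(X^{kN},J)$ approaches $Q_X^{kN}P_J$ in total variation. The actual encoder draws $M$ from its ideal conditional law given $(X^{kN},J)$. ∎

### B. Inner bound: achievability

**Theorem 1.** *Let $Q$ have full support. For every $r>I_Q$ there is a $\gamma>0$ such that $(\lambda,R_o)$ is achievable whenever $R_o\ge0$ and*
$$\lambda C\ge r-\gamma,\qquad\lambda C+R_o\ge\Phi(r)-\gamma .$$
*For $r=I_Q+\epsilon$ with $\epsilon$ small, one can take $\gamma=\exp(-\epsilon^{-K})$.*

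*Proof.* Take $w$, $U$ and $\Lambda$ from Lemma 2.

*1) Two components.* Each $(p_u,\nu_u)$ maximizes $L$ in both arguments. Hence $p_u\propto e^{\Lambda(\cdot,\nu_u)/(1+w)}$ and $\nu_u\propto e^{\Lambda(p_u,\cdot)}$, which gives $p_u\ge c$ and $\nu_u\ge e^{-K(1+w)}$ entrywise. Also
$$\sum_{u,u'}P(u)P(u')D(p_u\|p_{u'})\ge I(U;X)\ge I_Q .$$
So two letters of $U$, which we name $0$ and $1$, satisfy $P(0),P(1)\ge c$ and $D(p_0\|p_1)\ge c$. Put $s=\min_y\nu_0(y)$ and $\xi=\log(p_1/p_0)$, and let $x^*$ maximize $\xi$.

Choose distinct inputs $a_0,a_1$ in the support of $P^*$, and an output $b_0$ with $\chi=W(b_0|a_1)-W(b_0|a_0)>0$.

*2) The starred block.* Let $k$ be odd and $X^k\sim p_0^k$. Send $A=a_1$ if $X^k=(x^*,\dots,x^*)$, an event of probability $\rho\ge c^k$. Otherwise send $A=a_0$. Then
$$I(X^k;Y^k|U'=*)\le I(A;B)\le\rho D(W_{a_1}\|W_{a_0})\le K\rho .\tag{2}$$

Node $\mathsf Y$ draws a sign $\tau$ with $\mathbb E[\tau|B]=\mathbb 1\{B=b_0\}-\mathbb P[B=b_0]$. It draws $\sigma$ uniformly among the vectors in $\{\pm1\}^k$ whose majority is $\tau$. It then draws each $Y_j$ from the pmf $(1-s\sigma_j)\nu_0+s\sigma_j\nu_1$.

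Since $\tau$ is unbiased, $\sigma$ is uniform and $Y^k\sim\nu_0^k$. Write $p_u$ and $\nu_u$ also for the product pmfs indexed by a string $u$. The law of the block is
$$p_0^k(x)\Big[\nu_0^k(y)+\phi(x)\sum_{u\in\{0,1\}^k}\kappa(u)\nu_u(y)\Big],$$
where
$$\phi(x)=\chi\big(\mathbb 1\{x=(x^*,\dots,x^*)\}-\rho\big),\qquad\kappa(u)=\mathbb E\Big[{\rm maj}(\sigma)\prod_j(s\sigma_j)^{u_j}(1-s\sigma_j)^{1-u_j}\Big].$$
Here $\phi$ has mean zero under $p_0^k$, and $|\kappa|\le2^k$. Moreover,
$$\sum_u\kappa(u)=0,\qquad\sum_u\kappa(u)u_j=s\,\mathbb E[{\rm maj}(\sigma)\sigma_j]\ge\frac s{2\sqrt k}.\tag{3}$$

*3) Restoring the target.* Let $P(u,x)$ be the law of $(U^k,X^k)$, and set $\kappa=0$ outside $\{0,1\}^k$. Give the value $*$ probability $\theta$. On the other values of $U'$ put
$$P'(u,x)=P(u,x)-\theta\,p_0^k(x)\big[\mathbb 1\{u=0^k\}+\kappa(u)\phi(x)\big],$$
with $Y^k\sim\nu_u$ independently of $X^k$. Only entries with $P(u,x)\ge c^k$ change, so $P'\ge0$ when $\theta\le K^{-k}$.

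The subtracted term cancels the starred block exactly, so $(X^k,Y^k)\sim Q^k$. Also $P'(u)=P(u)-\theta\mathbb 1\{u=0^k\}$, which gives $H(Y^k|U')=kH(Y|U)$.

*4) Rates.* A Taylor expansion in $\theta$ gives
$$\begin{aligned}H(X^k|U')-kH(X|U)&\ge\theta\sum_{u,x}\kappa(u)\phi(x)p_0^k(x)\log p_u(x)-K^k\theta^2\\&\overset{(a)}\ge\theta\,\frac s{2\sqrt k}\,\chi\rho k\big(\xi(x^*)-\mathbb E_{p_0}\xi\big)-K^k\theta^2\\&\overset{(b)}\ge c\,\theta\rho s\sqrt k-K^k\theta^2 .\end{aligned}$$
Step (a) uses (3) and $\log p_u(x)=\sum_j(\log p_0(x_j)+u_j\xi(x_j))$. Step (b) uses $\xi(x^*)\ge0$ and $-\mathbb E_{p_0}\xi=D(p_0\|p_1)$.

Combine this with (2). The right sides of (1) are below $kI(U;X)$ and $kI(U;XY)$, respectively, by at least
$$\theta\rho\,(cs\sqrt k-K)-K^k\theta^2 .$$
Choose $k\le K/s^2$ so that $cs\sqrt k-K\ge2$, and then $\theta=\rho K^{-k}$ with $K$ large. The saving is at least $\theta\rho\ge e^{-Kk}$, and the third assumption of Lemma 3 holds for all $\lambda\ge\lambda^*/2$. Lemma 3 proves the theorem with $\gamma=\exp(-e^{K(1+w)})$. Lemma 1 converts this into the stated bound for small $\epsilon$. ∎

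Thus $R(\lambda)<R_{\rm sep}(\lambda)$ whenever $\lambda>\lambda^*$ and $R_{\rm sep}(\lambda)>0$. Taking $r$ to be Wyner's common information shows that separation also wastes channel uses when $R_o=0$. The gain arises because the cost (2) is of order $\rho$, while the correlation created is of order $\rho\sqrt k$.

## VI. Outer Bound near Shannon's Limit

In this section we assume:

**(N)** *No cross-ratio of $Q$ other than $1$ is a cross-ratio of $W$.*

For each $W$, this holds for Lebesgue-almost every $Q$. We write $X,A,B,Y$ for the whole blocks $X^n,A^m,B^m,Y^n$. The blocklengths and the law of $(X,A)$ are arbitrary, and $B$ is the output of $W^m$.

### A. Nearly optimal codes are nearly digital

Let $(p_y)_{y\in\mathcal Y}$ be pmfs in a small fixed neighborhood of $(q_y)_{y\in\mathcal Y}$. All constants are uniform over this neighborhood. For a string $v$, let $p_v$ be the corresponding product pmf. For a map $F:\mathcal B^m\to\mathcal Y^n$ define
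$$\Delta=\mathbb E\log\frac{P(X|B)}{p_{F(B)}(X)},\qquad\omega=\Delta+I(A;B|X).$$
We call $\omega$ the *loss*. By superadditivity of divergence with respect to a product pmf, every random variable $Z$ satisfies
$$\sum_j\mathbb E\|P_{X_j|B,Z}-p_{F_j(B)}\|^2\le2\big(\Delta+I(X;Z|B)\big).\tag{4}$$

Let $B'$ be a second channel output, independent of $(X,B)$ given $A$. Put
$$\beta_j=\mathbb P[F_j(B)\ne F_j(B')],\qquad\beta=\sum_j\beta_j .$$
For $S\subseteq[n]$, let $\tilde A^S$ be a fresh sample from the posterior of $A$ given $(B,X_S)$, and put $\alpha_S=\mathbb E\,d(A,\tilde A^S)$. We write $\tilde A$ and $\alpha$ when $S=\emptyset$. The goal is to bound $\alpha$ and $\beta$ by $K\omega$.

**Lemma 4 (Decodability).** *For every $S$,*
$$c\,\alpha_S\le I(A;B|\tilde A^S,X_S)\le\omega+K\sum_{j\notin S}\beta_j .$$

*Proof.* The inputs $A$ and $\tilde A^S$ are exchangeable given $(B,X_S)$. So the middle term equals the expected divergence of $P_{B|A,\tilde A^S,X_S}$ from $W^m(\cdot|\tilde A^S)$, and also its expected divergence from $W^m(\cdot|A)$. Add the two expressions, pass to marginals, and apply Pinsker's inequality. The rows of $W$ are distinct, so the first bound follows.

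For the second bound, restrict all strings over $\mathcal Y$ to $S^c$ and put $b=\sum_{j\notin S}\beta_j$. Let $V=F(B')$, and let $\tilde V$ be $F$ applied to a fresh output with input $\tilde A^S$. Each is at expected distance $b$ from $F(B)$. Put
$$\ell=\max_{x,y,y'}\log\frac{p_y(x)}{p_{y'}(x)},\qquad Z(v)=\mathbb E\big[e^{-\ell d(v,\tilde V)}\,\big|\,X_S\big].$$
Data processing and the variational lower bound on mutual information give
$$I(A;\tilde A^S|X_S)\ge I(V;\tilde V|X_S)\ge\mathbb E\log\frac{e^{-\ell d(V,\tilde V)}}{Z(V)}\ge-2\ell b-\mathbb E\log Z(V).$$

The pmf $\tilde P(x)=\mathbb E[p_{\tilde V}(x)|X_S]$ on $\mathcal X^{S^c}$ satisfies
$$\tilde P(x)\ge p_V(x)Z(V)\ge p_{F(B)}(x)\,e^{-\ell d(F(B),V)}Z(V).$$
We have $H(X_{S^c}|X_S)\le-\mathbb E\log\tilde P(X_{S^c})$. By the chain rule for divergence, $H(X_{S^c}|B,X_S)\ge-\mathbb E\log p_{F(B)}(X_{S^c})-\Delta$. Therefore
$$I(A;B|X_S)=I(A;B|X)+I(X_{S^c};B|X_S)\le\omega+\ell b-\mathbb E\log Z(V).$$
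Subtract the two estimates, and use $I(A;B|\tilde A^S,X_S)=I(A;B|X_S)-I(A;\tilde A^S|X_S)$. ∎

Let $B^{(i)}$ be $B$ with coordinate $i$ replaced by $B'_i$. Let $B^\eta$ be $B$ with each coordinate so replaced, independently, with probability $\eta$. The next lemma is proved in the Appendix.

**Lemma 5 (Influential coordinates).** *For each $\varepsilon>0$ there are $\eta,\tau>0$, depending only on $\varepsilon$ and $W$, with the following property. For every $m$, every fixed input $A=a^m$ and every function $G$ on $\mathcal B^m$, either $\mathbb P[G(B)\ne G(B^{(i)})]\ge\tau$ for some $i$, or*
$$\mathbb P[G(B)\ne G(B')]\le\frac\varepsilon\eta\,\mathbb P[G(B)\ne G(B^\eta)].$$

For $T\subseteq[n]\setminus\{j\}$, let $f_j^T(b^m)$ be the posterior of $X_j$ given $X_T$ and $B=b^m$. Fix a small constant $\delta>0$. Let $\mathcal E_{ji}(T)$ be the event that, for some $y\ne y'$ and some $b'\in\mathcal B$,
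$$\|f_j^T(B)-p_y\|\le\delta\quad\text{and}\quad\|f_j^T(B\text{ with }B_i\text{ set to }b')-p_{y'}\|\le\delta .$$
This event is determined by $(B,X_T)$. Condition (N) enters only through the next lemma.

**Lemma 6 (Cross-ratios).** *Let $\mu=P_{A_i|B,X_T}$ and $\mu'=P_{A_i|B,X_T,X_j}$. If $\delta$ and the neighborhood are small enough, then on $\mathcal E_{ji}(T)$,*
$$\mathbb E\big[\|\mu'-\mu\|^2\,\big|\,B,X_T\big]\ge c,\qquad\mathbb E\big[1-\|\mu'\|^2\,\big|\,B,X_T\big]\ge c .$$

*Proof.* Let $\mu'_x$ be the value of $\mu'$ when $X_j=x$, and put $\varrho(a)=W(b'|a)/W(B_i|a)$. By Bayes' rule, setting $B_i$ to $b'$ multiplies $f_j^T(x)$ by a factor proportional to $e(x)=\sum_a\mu'_x(a)\varrho(a)$.

Since $q_y\ne q_{y'}$, there are $x,x'$ for which $z=q_{y'}(x)q_y(x')/(q_y(x)q_{y'}(x'))$ is not $1$. The ratio $e(x)/e(x')$ is as close to $z$ as we wish. By (N), $z$ differs from $1$ and from every ratio $\varrho(a)/\varrho(a')$.

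Hence $\|\mu'_x-\mu'_{x'}\|\ge c$, and at least one of $\mu'_x,\mu'_{x'}$ is at distance at least $c$ from every point mass. Both $x$ and $x'$ have conditional probability at least $c$. ∎

**Proposition 1 (Stability).** *Under (N), $\ \beta+\alpha+I(A;B|\tilde A)\le K\omega$.*

*Proof.* By Lemma 4, $\alpha\le K(\omega+\beta)$, and it suffices to bound $\beta$.

*1) Noise sensitivity.* Let $Z$ consist of $B^\eta$ and the set of replaced coordinates. Then
$$I(X;Z|B)\le\eta\sum_iI(A_i;B'_i|B)\le K\eta\alpha,$$
because $I(A_i;B'_i|B)\le\mathbb E\,D(W_{A_i}\|W_{\tilde A_i})$. The outputs $B$ and $B^\eta$ are exchangeable given $(X,A)$ and the replaced set. So (4) holds for the same posteriors with $F_j(B^\eta)$ in place of $F_j(B)$. The $p_y$ are separated, and thus
$$\sum_j\mathbb P[F_j(B)\ne F_j(B^\eta)]\le K(\Delta+\eta\alpha).$$

Apply Lemma 5 to each $F_j$, conditionally on $A$. Let $\mathcal I=\mathcal I(A)$ be the set of $j$ for which the first alternative holds, with a witness $i(j,A)$. Then
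$$\beta\le K\varepsilon\alpha+K_\varepsilon\Delta+\mathbb E|\mathcal I|.\tag{5}$$

*2) From influences to the events $\mathcal E_{ji}$.* Let $S$ contain each $j$ independently with probability $s\in[1/2,1)$, independently of everything else. Put $T_j=S\cap[j-1]$ and $T'_j=S\setminus\{j\}$.

For each value of $S$, the chain rule gives $\sum_{j\notin S}\mathbb E\,D(f_j^S(B)\|p_{F_j(B)})\le\Delta$. Average over $S$, and use convexity to pass from $T'_j$ to its subset $T_j$. This gives
$$\sum_j\mathbb E\|f_j^{T_j}(B)-p_{F_j(B)}\|^2\le\sum_j\mathbb E\|f_j^{T'_j}(B)-p_{F_j(B)}\|^2\le\frac{2\Delta}{1-s}.$$

For $j\in\mathcal I$ and $i=i(j,A)$, replacing $B$ by $B^{(i)}$ does not change the law of $(X,A,S,B)$. With conditional probability at least $s\tau$ given $A$, we have $j\in S$ and $F_j(B)\ne F_j(B^{(i)})$. In that case both $\mathcal E_{ji}(T_j)$ and $\mathcal E_{ji}(T'_j)$ occur, unless one of the four posteriors is more than $\delta$ away from its $p_{F_j}$. By Markov's inequality,
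$$\frac\tau2\,\mathbb E|\mathcal I|\le\frac{K\Delta}{1-s}+\Sigma,\qquad\Sigma=\sum_{i,j}\mathbb P\big[j\in S,\ \mathcal E_{ji}(T_j),\ \mathcal E_{ji}(T'_j)\big].\tag{6}$$

*3) Counting the events.* Fix $i$, and consider the martingale $\mu_{i,j}=P_{A_i|B,X_{S\cap[j]}}$ for $j=0,\dots,n$. Let
$$N_i=\sum_{j\in S}\mathbb 1\{\mathcal E_{ji}(T_j)\}.$$
The $j$-th term is known at time $j-1$. By the first bound of Lemma 6, it is at most $K$ times the conditional variance of the $j$-th increment. This has two consequences. First,
$$\mathbb EN_i\le K\,\mathbb E[1-\|\mu_{i,0}\|^2]=K\,\mathbb P[A_i\ne\tilde A_i].$$
Second, at any time the conditional expectation of the remaining terms is at most $K$, so $\mathbb EN_i^2\le K\,\mathbb EN_i$.

We now obtain
$$\Sigma\overset{(a)}\le K\sum_i\mathbb E\big[N_i(1-\|\mu_{i,n}\|^2)\big]\overset{(b)}\le K\sqrt{\alpha\,\mathbb E\alpha_S}\overset{(c)}\le K\sqrt{1-s}\,\Big(\beta+\frac\omega{1-s}\Big),$$
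where

- (a) is the second bound of Lemma 6 with $T=T'_j$, as both events in (6) are determined by $(S,B,X_{T'_j})$;
- (b) is the Cauchy–Schwarz inequality, with $\sum_i\mathbb E[1-\|\mu_{i,n}\|^2]=\mathbb E\alpha_S$;
- (c) uses $\alpha\le K(\omega+\beta)$ and $\mathbb E\alpha_S\le K(\omega+(1-s)\beta)$, both from Lemma 4.

Inserting this into (6) and (5) gives
$$\beta\le K\Big(\varepsilon+\frac{\sqrt{1-s}}\tau\Big)\beta+K_{\varepsilon,s}\,\omega .$$
Choose $\varepsilon$, which fixes $\tau$, and then $s$, so that the coefficient of $\beta$ is at most $1/2$. ∎

### B. The dual inequality

We next show that Lemma 2 extends, with a doubly exponentially small error, from product laws to all laws that the channel can create.

**Proposition 2.** *Under (N) there are $\zeta>0$ and $w_0$ with the following property. If $w\ge w_0$ and $\Lambda$ is as in Lemma 2, then every chain $X-A-B-Y$ through $W^m$ satisfies*
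$$\mathcal L:=H(X,Y)+wH(X)-(1+w)I(A;B)+\sum_j\mathbb E\Lambda(X_j,Y_j)\le m\exp(-e^{\zeta w/2}).$$

*Proof.* The small constant $\zeta$ is fixed at the end, and $w$ is large in terms of $\zeta$. Put $\pi_0=e^{-\zeta w}$.

*1) Centers.* For $y\in\mathcal Y$, consider $L$ on the convex set where $\nu(y)\ge1-\pi_0$. Its second derivative in a direction $(\dot p,\dot\nu)$ is at most
$$-(1+w)\|\dot p\|^2-\frac{\|\dot\nu\|^2}{|\mathcal Y|\pi_0}+K(1+w)\|\dot p\|\|\dot\nu\|\le-\frac w2\|\dot p\|^2 .$$
Let $p_y$ be the first component of a maximizer on this set. Since $L\le0$,
$$L(p,\nu)\le-\frac w4\|p-p_y\|^2\qquad\text{whenever }\nu(y)\ge1-\pi_0 .\tag{7}$$
The maximizer satisfies $p_y\propto e^{\Lambda(\cdot,\nu)/(1+w)}$, so $\|p_y-\hat q_y\|\le K\pi_0$. Proposition 1 therefore applies to $(p_y)$.

Put $f_j=P_{X_j|B}$ and $g_j=P_{X_j|A}$. Let $F_j(B)$ index a $p_y$ nearest to $f_j$, and let $\Gamma=\sum_jH(X_j|B)-H(X|B)$. As the $p_y$ are bounded below,
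$$\Delta\le\Gamma+K\sum_j\mathbb E\|f_j-p_{F_j}\|^2 .\tag{8}$$

*2) Reduction to one letter.* We have $H(Y|X)\le H(Y|A)+I(A;B|X)$ and $I(A;B)=I(X;B)+I(A;B|X)$. Also $I(Y;\tilde A|A)\le I(B;\tilde A|A)=I(A;B|\tilde A)\le K\omega$. With $O_j=(\tilde A,Y^{j-1})$, these give
$$\mathcal L\le\sum_jt_j-w\Gamma-wI(A;B|X)+K\omega,\tag{9}$$
where
$$t_j=(1+w)\mathbb EH(f_j)+H(Y_j|A,O_j)+\mathbb E\Lambda(X_j,Y_j).$$

Fix $j$ and a value of $O_j$. In steps 3) and 4) everything is conditioned on this value, and we drop the index $j$. Let $\bar p$ and $\bar\nu$ be the laws of $X_j$ and $Y_j$, so that $\bar p=\mathbb Ef=\mathbb Eg$. Let $u$ be a most likely value of $Y_j$, and put
$$\pi=1-\bar\nu(u),\quad v=\mathbb E\|f-\bar p\|^2,\quad v'=\mathbb E\|g-\bar p\|^2,\quad\iota=I(Y_j;A),\quad h=\mathbb E\|f-p_{F_j}\|^2 .$$
We claim that
$$t\le-\frac w8h+K\zeta w(\iota+v)+K_\zeta w\pi_0v' .\tag{10}$$

*3) The case $\pi\le\pi_0$.* Put $Z=\Lambda(g-\bar p,Y_j)-\Lambda(g-\bar p,u)$. Since $X_j$ and $Y_j$ are independent given $A$, we have $\mathbb E\Lambda(X_j,Y_j)=\Lambda(\bar p,\bar\nu)+\mathbb EZ$. Pinsker's inequality gives $\mathbb EH(f)\le H(\bar p)-v/2$. By (7),
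$$t\le L(\bar p,\bar\nu)-\frac w2v+\mathbb EZ\le-\frac w4\mathbb E\|f-p_u\|^2+\mathbb EZ\le-\frac w4h+\mathbb EZ .$$

We have $|Z|\le Kw\|g-\bar p\|\mathbb 1\{Y_j\ne u\}$. Let $\mathbb E_\otimes$ denote expectation under the product of the laws of $A$ and $Y_j$, so that $\mathbb E_\otimes Z=0$. The Donsker–Varadhan inequality gives
$$\mathbb EZ\le\zeta w\iota+\zeta w\,\mathbb E_\otimes\Big[e^{Z/(\zeta w)}-1-\frac Z{\zeta w}\Big]\le\zeta w\iota+K_\zeta w\pi v' .$$
This proves (10) in this case.

*4) The case $\pi>\pi_0$.* Put $e=\mathbb E\|f-\hat q_{Y_j}\|^2$. Since $X_j$ and $Y_j$ are independent given $B$, part 3) of Lemma 2 gives
$$t\le H(\bar\nu)-(1+w)\,\mathbb E\,D(f\|\hat q_{Y_j})\le\pi(\zeta w+K)-\frac w2e .$$
The $\hat q_y$ are separated, and $Y_j$ differs from any fixed letter with probability at least $\pi$. Hence
$$\pi\le K\,\mathbb E\|\hat q_{Y_j}-\bar p\|^2\le K(e+v).$$
It follows that $h\le2e+K\pi_0^2\le2e+K\pi_0(e+v)\le3e+\zeta v$. For small $\zeta$ we get
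$$t\le-\frac{3w}8e+K\zeta wv\le-\frac w8h+K\zeta wv,$$
which proves (10).

*5) Summation.* Average (10) over $O_j$ and sum over $j$. By Proposition 1 and (4),
$$\sum_j\mathbb E\iota_j=I(Y;A|\tilde A)\le K\omega,$$
$$\sum_j\mathbb Ev_j\le\sum_j\mathbb E\|f_j-\mathbb E[f_j|\tilde A]\|^2=\frac12\sum_j\mathbb E\|f_j(B)-f_j(B')\|^2\le K(\Delta+\beta)\le K\omega .$$
The equality in the second line holds because $(\tilde A,B)$ and $(A,B)$ have the same law.

Since $g_j=P_{X_j|A,B}$, inequality (4) with $Z=A$ gives $\sum_j\mathbb Ev'_j\le K(\omega+H(A|B))$. For any $\vartheta\in(0,1)$, a cross-entropy bound gives
$$H(A|B)\le H(A|\tilde A)\le\alpha\log(|\mathcal A|/\vartheta)+m\vartheta .$$
Take $\vartheta=\exp(-e^{\zeta w/2})$. Combining these bounds with (8) and (9),
$$\mathcal L\le\big(-cw+K+K\zeta w+K_\zeta we^{-\zeta w/2}\big)\omega+K_\zeta we^{-\zeta w}m\vartheta .$$
Fix $\zeta$ with $K\zeta<c/2$. For large $w$, the first term is nonpositive and the second is at most $m\vartheta$. ∎

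### C. The boundary of the capacity region

**Theorem 2.** *Let $Q$ have full support and let (N) hold. Then*
$$R(\lambda^*)=R_{\rm sep}(\lambda^*)=H(Y|X),$$
*where values of $Y$ with equal posteriors are merged. For all sufficiently small $\epsilon=\lambda C-I_Q>0$,*
$$\exp(-\epsilon^{-K})\le R_{\rm sep}(\lambda)-R(\lambda)\le\exp(-\epsilon^{-c}).$$

*Proof.* By Lemma 1, $R_{\rm sep}(\lambda)\to R_{\rm sep}(\lambda^*)=H(Y|X)>0$ as $\epsilon\to0$. The left inequality then follows from Theorem 1.

For the right inequality, put $r=\lambda C$ and take $w$ and $\Lambda$ from Lemma 2. By Lemma 1, $w\ge c\log(1/\epsilon)$. Consider codes that achieve $(\lambda,R_o)$. Apply Proposition 2 conditionally on each value of $J$, and average. Convergence in total variation gives
$$H(X^n,Y^n|J)\ge n\big(H(Q)-R_o\big)-o(n),\qquad\sum_j\mathbb E\Lambda(X_j,Y_j)=n\,\mathbb E_Q\Lambda+o(n).$$
Also $H(X^n|J)=nH(Q_X)$ and $I(A^m;B^m|J)\le mC$. Therefore
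$$H(Q)-R_o+wH(Q_X)-(1+w)r+\mathbb E_Q\Lambda\le\lambda\exp(-e^{\zeta w/2}).$$
By part 2) of Lemma 2, this yields $R_o\ge\Phi(r)-r-\exp(-\epsilon^{-c})$.

Finally, $R$ is nonincreasing, so letting $\epsilon\to0$ gives $R(\lambda^*)\ge H(Y|X)$. ∎

## VII. Capacity Region for Targets without Rectangles

The analog step in Theorem 1 needs both actions to be random given the digital message. The support of the target can forbid this. Call $Q$ *rectangle-free* if there are no $x\ne x'$ and $y\ne y'$ such that $Q$ is positive on all of $\{x,x'\}\times\{y,y'\}$. Erasure targets, Z-channel targets and deterministic targets are rectangle-free.

We use the following result [14, Corollary 1.11]. Let $\mathsf T$ be the operator on a finite product probability space that resamples each coordinate independently with probability $\eta'$. If $0<b<1$ and $(1+b)/(1-b)\le1/(1-\eta')$, then every $\varphi\ge0$ satisfies
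$$\big(\mathbb E(\mathsf T\varphi)^{-b}\big)^{-1/b}\ge\big(\mathbb E\varphi^b\big)^{1/b}.\tag{11}$$

**Theorem 3.** *If $Q$ is rectangle-free, then $(\lambda,R_o)$ with $R_o\ge0$ is achievable if and only if there is a chain $X-U-Y$ with $(X,Y)\sim Q$ and*
$$\lambda C\ge I(U;X),\qquad\lambda C+R_o\ge I(U;XY).$$

*Proof.* Separation gives achievability. We prove the converse.

*1) A slightly better channel.* For small $\eta>0$, the matrix $W'=(W-\eta/|\mathcal B|)/(1-\eta)$ is a channel, and its capacity $C'$ tends to $C$ as $\eta\to0$. Realize $W$ as $W'$, with output $Z$, followed by replacement of each symbol by a uniform one with probability $\eta$.

The second stage has all entries at least $\eta'=\eta/|\mathcal B|$. Given $A$, it can therefore be realized as $Z\to B^\circ\to B$, where $B^\circ\sim W^m(\cdot|A)$ and the last step resamples each coordinate from $W_{A_i}$ with probability $\eta'$.

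Put $h_{jy}=\mathbb P[Y_j=y|A,J]$ and $h'_{jy}=\mathbb P[Y_j=y|Z,J]$. Apply (11) to $\varphi=\mathbb P[Y_j=y|B=\cdot\,,J]$, with a fixed admissible $b$. Together with Jensen's inequality, this gives $\mathbb E[(h'_{jy})^{-b}|A,J]\le1/h_{jy}$. Also $\mathbb E[h'_{jy}|A,J]=h_{jy}$. Hence, for every $\kappa>0$,
$$\mathbb P[h'_{jy}<\kappa\,|A,J]\le\kappa^b/h_{jy},\qquad\mathbb P[h'_{jy}\ge\kappa\,|A,J]\le h_{jy}/\kappa .\tag{12}$$

*2) The auxiliary variable.* Fix $\delta\in(0,1)$, and define $\gamma_0=\delta$, $\kappa_l=(\delta\gamma_l)^{1/b}$ and $\gamma_{l+1}=\delta\kappa_l$. Let $T$ be uniform on $[n]$ and independent of everything else. The intervals $(\gamma_{l+1},\gamma_l)$ are disjoint, so some $l\le1/\delta$ satisfies
$$\sum_y\mathbb P[\gamma_{l+1}<h_{Ty}<\gamma_l]\le\delta|\mathcal Y|.$$
Define the sets
$$U_j=\{y:h'_{jy}\ge\kappa_l\},\qquad U_j^\circ=\{y:h_{jy}\ge\gamma_l\}.$$
By (12), $\mathbb P[U_T\ne U_T^\circ]\le2\delta|\mathcal Y|$. Also $\mathbb P[Y_T\notin U_T^\circ]\le\delta|\mathcal Y|$. The actions are independent given $(A,J)$, so
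$$\mathbb P\big[Q(X_T,y)=0\text{ for some }y\in U_T^\circ\big]\le\mathbb P[Q(X_T,Y_T)=0]/\gamma_l\to0 .$$

*3) Rates.* The sequence $U^n$ is a function of $(Z,J)$. Hence
$$nI(U_T;X_T)\le I(U^n;X^n|J)\le mC',$$
$$nI(U_T;X_TY_T)-o(n)\le H(U^n)\le H(J)+mC'+H(U^n|A,J).$$
Each $U_j^\circ$ is a function of $(A,J)$. By Fano's inequality, $H(U^n|A,J)/n$ is bounded by a quantity that tends to zero with $\delta$.

Let $n\to\infty$, then $\delta\to0$, then $\eta\to0$, along subsequences. The limit $(U,X,Y)$ satisfies both rate bounds and has $(X,Y)\sim Q$. Almost surely, $Y\in U$ and $Q(X,y)>0$ for all $y\in U$.

If $|U|=1$, then $U$ determines $Y$. If $|U|\ge2$, then $U$ determines $X$, because $Q$ is rectangle-free. Thus $X-U-Y$. ∎

## VIII. An Example

Let $W$ be a binary symmetric channel with crossover probability $p_o\in(0,1/2)$, and let $X$ be a uniform bit. Write $h_2$ for the binary entropy.

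### A. Binary symmetric target

Let $Y$ be $X$ flipped with probability $p\in(0,1/2)$, as in the example of [1]. Then
$$\lambda^*=\frac{\log2-h_2(p)}{\log2-h_2(p_o)}.$$
The nontrivial cross-ratios of the target are $((1-p)/p)^{\pm2}$, so (N) holds exactly when $p\ne p_o$. When $p=p_o$, uncoded transmission needs no common randomness. Together with Theorem 2, this gives
$$R(\lambda^*)=\begin{cases}0,&p=p_o,\\h_2(p),&p\ne p_o.\end{cases}$$
Condition (N) therefore cannot be dropped. Under any mismatch, however small, the channel noise replaces none of the common randomness at Shannon's limit. By Theorem 1, it replaces some at every larger $\lambda$ at which separation needs any.

### B. Erasure target

Let $Y$ be $X$ erased with probability at most $1/2$. Wyner's common information is then $\log2$ [3]. It was shown in [5] that $\lambda=1$ does not suffice without common randomness when the erasure probability is below $1/2$. Theorem 3 gives the whole region. In particular, the least $\lambda$ without common randomness is $\log2/(\log2-h_2(p_o))$, the same as for sending $X$ losslessly.

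## IX. Summary and Concluding Remarks

For channels with positive transition probabilities, we have answered the separation question of [1] for two classes of targets. Separation is always optimal for rectangle-free targets, and never optimal above Shannon's limit for targets of full support. For almost every target of full support, its penalty is positive but vanishes faster than any power of the distance to that limit.

We have not determined the exact region for targets of full support, and the exponents $c$ and $K$ in Theorem 2 do not match. The outer bounds also leave out channels with zero entries, and targets of full support that share a nontrivial cross-ratio with the channel.

## Appendix: Proof of Lemma 5

Consider a finite product probability space whose coordinates have all atoms of probability at least $\min W$. Let $g$ be a $\{0,1\}$-valued function with mean $\mu$, and put $\mathrm{St}_\eta(g)=\mathbb E[g(B)g(B^\eta)]$. We use two published facts.

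1. *Hypercontractivity* [13]. For $\eta\le1/2$, we have $\mathrm{St}_\eta(g)\le\mu^{1+c\eta}$. This follows from the logarithmic Sobolev inequality, whose constant depends only on the smallest atom.
2. *Majority is Stablest* [11, Theorem 4.4]. For all $\eta,\varepsilon'>0$ there is a $\tau>0$, depending also on the smallest atom, with the following property. If $\mathbb P[g(B)\ne g(B^{(i)})]<\tau$ for all $i$, then $\mathrm{St}_\eta(g)\le\Psi_\eta(\mu)+\varepsilon'$. Here $\Psi_\eta(\mu)$ is the probability that two standard Gaussians with correlation $1-\eta$ both lie below their $\mu$-quantile.

Suppose that the first alternative of the lemma fails for $G$. Then it fails for the indicator $g$ of each level set of $G$. It suffices to prove the second alternative for these indicators and to sum over the level sets. By complementing, assume $\mu\le1/2$.

We have $\mathbb P[g(B)\ne g(B')]\le2\mu$ and $\mathbb P[g(B)\ne g(B^\eta)]=2(\mu-\mathrm{St}_\eta(g))$. So we need
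$$\mu-\mathrm{St}_\eta(g)\ge\mu\eta/\varepsilon .$$
Put $\mu_0=e^{-2/(c\varepsilon)}$ and take $\eta\le\min(\varepsilon,1)/2$.

If $\mu\le\mu_0$, fact 1) gives $\mu-\mathrm{St}_\eta(g)\ge\mu(1-e^{-2\eta/\varepsilon})\ge\mu\eta/\varepsilon$.

If $\mu_0<\mu\le1/2$, the two Gaussians fall on opposite sides of the quantile with probability of order $\sqrt\eta$. That is, $\mu-\Psi_\eta(\mu)\ge c_\varepsilon\sqrt\eta$. Choose $\eta$ so small that $c_\varepsilon\sqrt\eta\ge2\eta/\varepsilon$, and apply fact 2) with $\varepsilon'=\eta/\varepsilon$. ∎
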